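\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\BCH}{BCH}
\newcommand{\C}{\mathrm C}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\allowdisplaybreaks

\title[Convergence radii of the BCH and Magnus expansions]
{Convergence radii of the Baker--Campbell--Hausdorff and Magnus expansions: any number of factors, and Lie norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
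Lakos showed that in Banach algebras the cumulative convergence radius is $2$ for the Magnus expansion and $\C_2=2.898\ldots$ for the Baker--Campbell--Hausdorff (BCH) series. We determine the radius $\C_n$ for every number $n$ of factors. Equal norms are the only worst case, $\C_n$ is an explicit one-parameter minimum, and $\C_n=2+\frac2n-\frac1{6n^2}+O(n^{-3})$. For integrands spanning $d$ dimensions, the Magnus radius exceeds $2$ by an amount of exact order $1/d$.

If the radius $2$ depended only on commutator estimates, the Magnus radius for Banach--Lie algebras would be $4$. We prove that it is strictly smaller. We also raise its lower bound from $2.427$ to $2.9$, and that of the BCH radius for Banach--Lie algebras from $2.93$ to $4.5$.
\end{abstract}
\maketitle

\section*{Introduction}

\textbf{General introduction.}
The expansion of Magnus \cite{M} writes the logarithm of a time-ordered exponential as a series of integrated commutators. For a piecewise constant integrand it is the BCH series of $\log(\e^{X_1}\cdots\e^{X_n})$. The basic convergence problem asks how large the cumulative norm of the integrand may be if the series is to converge in every algebra of a given class. For Hilbert space operators the answer is $\pi$; see Moan, Niesen \cite{MN} and Casas \cite{Ca}. Here we deal with the classes of all Banach algebras and all Banach--Lie algebras.

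\textbf{Introduction to the Banach algebraic setting.}
Moan, Oteo \cite{MO} proved convergence below cumulative norm $2$. Lakos \cite{L1}, developing the resolvent method of Mielnik, Pleba\'nski \cite{MP}, showed that the radius is exactly $\C_\infty=2$ for the Magnus expansion, and exactly $\C_2=2.89847930\ldots$ for two factors. For $n\geq3$ factors he gave a convergence criterion and the estimates
\[2<\C_n<2n\arctan\frac1{n-1},\]
leaving the value and the extremal distribution of the norms undetermined. The constant $2$ can be increased in uniformly convex algebras \cite{LA}. It can also be increased in algebras of finite dimension $d$ \cite{LE}, where the gain comes from covering estimates for convex bodies and the counterexamples have cumulative norm $2+O(d^{-1/2})$.

\textbf{Introduction to the Banach--Lie setting.}
The terms of both expansions are Lie polynomials, so they make sense under the weaker hypothesis $\|[X,Y]\|\leq\|X\|\,\|Y\|$. Let $\C_\infty^{\Lie}$ and $\C_2^{\Lie}$ be the corresponding radii. A Banach algebra satisfies this hypothesis with $\|\cdot\|=2|\cdot|$. Hence $\C_\infty^{\Lie}\leq4$, and equality would extend the theorem $\C_\infty=2$ to Lie norms without loss. Whether equality holds is left open in \cite[\S8]{L3}.

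The classical lower bound $2.1737\ldots$ goes back to Varadarajan \cite{V} and M\'erigot (see \cite{Bi,BC}) for the BCH series, and to \cite{BCOR,Mo} for the Magnus expansion. The best estimates known to us are those of Lakos \cite{L3},
\[2.427<\C_\infty^{\Lie}\leq4,\qquad 2.93<\C_2^{\Lie}\leq5.4028\ldots,\]
the last of which comes from examples of Michel \cite{Mi}.

\textbf{Outline of content.}
Section \ref{sec:res} extends the theorem of \cite{L1} to every number of factors. Theorem \ref{th:Cn} identifies the extremal case and gives $\C_n$, and Theorem \ref{th:asy} gives its asymptotics. Theorem \ref{th:dim} replaces $2$ by $2+\frac1{18(d+1)}$ for any integrand with values in a $d$-dimensional subspace of any Banach algebra. The order $1/d$ is optimal. Sections \ref{sec:conj} and \ref{sec:div} prove
\[2.9\leq\C_\infty^{\Lie}<4,\qquad 4.5\leq\C_2^{\Lie}.\]
Thus the lossless extension to Lie norms is false, and it fails already in finite dimension. We do not determine the two Lie radii, and the margin below $4$ that our proof gives is tiny. Appendix \ref{sec:num} estimates two definite integrals.

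\textbf{General notation and terminology.}
Algebras are real or complex. An ordered measure $\phi$ is a continuous vector measure of finite variation on an interval. Its cumulative norm is its total variation, and $\phi_1\boldsymbol.\phi_2$ denotes concatenation. Let $\asc$ and $\des$ count the ascents and descents of a sequence. The Magnus terms $\mu_k(\phi)$ are given by \cite{MP}
\begin{equation}\label{eq:mu}
\mu_k^{(\lambda)}(\phi)=\int\lambda^{\asc\mathbf t}(\lambda-1)^{\des\mathbf t}\,\phi(t_1)\cdots\phi(t_k),
\qquad \mu_k(\phi)=\int_0^1\mu_k^{(\lambda)}(\phi)\dd\lambda .
\end{equation}
Equivalently, $\mu_k(\phi)$ is the integral over $t_1\leq\dots\leq t_k$ of a multilinear Lie polynomial $\mu_k(\phi(t_1),\dots,\phi(t_k))$; this is the definition in Banach--Lie algebras. Convergence means that the norms of the $\mu_k(\phi)$ have a finite sum. The BCH series of $X_1,\dots,X_n$ is the case where $\phi$ has density $X_i$ on $[i-1,i)$. We write $\preceq$ for coefficientwise inequality of power series, and $\beta(z)=z/(\e^z-1)$.

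\section{The resolvent approach in Banach algebras}\label{sec:res}

\subsection{Resolvent masses}
Put $\mathcal R^{(\lambda)}(A)=\frac{A-1}{\lambda+(1-\lambda)A}$ for $\lambda\in[0,1]$. In the noncommutative power series $\log(\e^{X_1}\cdots\e^{X_n})$ and $\mathcal R^{(\lambda)}(\e^{X_1}\cdots\e^{X_n})$, replace every coefficient by its absolute value and every $X_i$ by a number $x_i\geq0$. Call the sums $\Gamma(x_1,\dots,x_n)$ and $\Gamma^{(\lambda)}(x_1,\dots,x_n)$. The BCH series converges for all Banach algebra elements with $|X_i|\leq x_i$ exactly when $\Gamma(x_1,\dots,x_n)<\infty$, as the free $\ell^1$ algebra shows. Accordingly,
\[\C_n=\min\{x_1+\dots+x_n:\Gamma(x_1,\dots,x_n)=\infty\}.\]
For $a,b\in[0,\infty]$ let
\[P(a,b)=\frac{a+b+ab}{1-\lambda(1-\lambda)ab},\]
read as $\infty$ if $a$ or $b$ is infinite or the denominator is not positive. We use the following results.

\begin{theorem}[Lakos {\cite[\S\S2.1--2.3, 3.3]{L1}}]\label{th:L}
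(a) The minimum defining $\C_n$ is attained. For $n=2$ it is attained only when $x_1=x_2$. Moreover,
\[\Gamma^{(\lambda)}(x_1,\dots,x_n)=P\bigl(\Gamma^{(\lambda)}(x_1,\dots,x_{n-1}),\Gamma^{(\lambda)}(x_n)\bigr).\]
If at least two $x_i$ are positive, then $\Gamma(x_1,\dots,x_n)$ is finite if and only if $\Gamma^{(\lambda)}(x_1,\dots,x_n)$ is finite for all $\lambda\in[0,1]$.

(b) Let $\Theta^{(\lambda)}(x)=\sum_{k\geq1}\Theta_k^{(\lambda)}x^k$ solve $\Theta'=1+\Theta+\lambda(1-\lambda)\Theta^2$, and put $\Theta^{(\lambda)}(\phi)=\sum_k|\mu_k^{(\lambda)}(\phi)|$. Then
\[|\mu_k^{(\lambda)}(\phi)|\leq\Theta_k^{(\lambda)}\Bigl(\int|\phi|\Bigr)^k,\qquad
\Theta^{(\lambda)}(\phi_1\boldsymbol.\phi_2)\leq P\bigl(\Theta^{(\lambda)}(\phi_1),\Theta^{(\lambda)}(\phi_2)\bigr).\]
If $\Theta^{(\lambda)}(\phi)<\infty$ for all $\lambda\in[0,1]$, then the Magnus expansion converges, and its sum is the principal logarithm of the time-ordered exponential.
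\end{theorem}

For $\lambda=0,1$ the quantities $\Gamma^{(\lambda)}$ and $\Theta^{(\lambda)}$ are always finite. For $0<\lambda<1$ write
\[\nu=|2\lambda-1|=\tanh\ell,\qquad \ell\geq0.\]
Formulas at $\ell=0$ are understood as limits. The inverse function of $\Theta^{(\lambda)}$ is
\[F_\ell(a)=\int_0^a\frac{\mathrm ds}{1+s+\lambda(1-\lambda)s^2}=\frac2\nu\artanh\frac{\nu a}{2+a}.\]
By the addition formula for $\artanh$ (cf.\ \cite[\S2.3]{L1}),
\begin{equation}\label{eq:add}
F_\ell(P(a,b))=\min\bigl(F_\ell(a)+F_\ell(b),\,F_\ell(\infty)\bigr),\qquad F_\ell(\infty)=2\ell\coth\ell\geq2+\tfrac23\nu^2 .
\end{equation}
For $\lambda\geq\frac12$, the function $\mathcal R^{(\lambda)}(\e^x)$ equals
\begin{equation}\label{eq:r}
r(x)=\frac{2\tanh\frac x2}{1-\nu\tanh\frac x2}=\sum_{k\geq1}r_kx^k
=x+\frac\nu2x^2+\frac{3\nu^2-1}{12}x^3+\frac{3\nu^3-2\nu}{24}x^4+\cdots,
\end{equation}
and for $\lambda\leq\frac12$ it equals $-r(-x)$. Put
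\[G_\ell(x)=\sum_{k\geq1}|r_k|x^k=\Gamma^{(\lambda)}(x),\qquad N_\ell=F_\ell\circ G_\ell .\]
If at least two $x_i$ are positive, Theorem \ref{th:L}(a) and \eqref{eq:add} give
\begin{equation}\label{eq:crit}
\Gamma(x_1,\dots,x_n)=\infty\quad\Longleftrightarrow\quad
\sum_{i=1}^nN_\ell(x_i)\geq2\ell\coth\ell\ \text{ for some }\ell\geq0 .
\end{equation}
Let $x_n(\ell)$ be the positive solution of
\begin{equation}\label{eq:xn}
G_\ell(x)=\frac{2\tanh(\ell/n)}{\tanh\ell-\tanh(\ell/n)} .
\end{equation}
It exists and is unique, because $G_\ell$ is increasing and $r$ has poles on its circle of convergence. Equation \eqref{eq:xn} is the same as $nN_\ell(x)=2\ell\coth\ell$. In particular $\C_n\leq n\,x_n(\ell)$ for every $\ell$.

\subsection{The Baker--Campbell--Hausdorff series with $n$ factors}
If $N_\ell$ were concave, \eqref{eq:crit} would show at once that equal norms are extremal. But already $N_0(x)=1+\tan(\frac x2-\frac\pi4)$ is convex beyond $\frac\pi2$. We first restrict the range of the variables and then prove a substitute for concavity.

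\begin{lemma}\label{lem:C3}
For $n\geq3$ we have $\C_n\leq\frac{21}8$.
\end{lemma}
\begin{proof}
Adding zero variables shows that $\C_n\leq\C_3$. Take $\tanh(\ell/3)=\frac1{10}$. Then $\nu=\frac{301}{1030}$, and for $n=3$ the right side of \eqref{eq:xn} is $\frac{103}{99}<1.0405$. The four terms displayed in \eqref{eq:r} give
\[G_\ell(\tfrac78)>0.875+0.1118+0.0415+0.0124=1.0407 .\]
Hence $x_3(\ell)<\frac78$.
\end{proof}

\begin{lemma}\label{lem:coef}
If $\ell\leq1$ and $k\geq3$, then $|r_k|\leq\pi^{1-k}$.
\end{lemma}
\begin{proof}
Since $\nu^2<\frac23$, we have $|r_3|\leq\frac1{12}<\pi^{-2}$. Next, $r(x)=2\cosh^2\ell\,(\tanh(\frac x2-\ell)+\nu)$, so the partial fraction expansion of $\tanh$ gives
\[r_k=-4\cosh^2\ell\sum_{j\in2\mathbb Z+1}(2\ell+j\pi\mathrm i)^{-k-1}.\]
For $\ell\leq1$ we have $\cosh^2\ell\leq1+1.4\ell^2$ and $(1+4\ell^2/\pi^2)^{5/2}\geq1+\ell^2$. Also $3^{-5}+5^{-5}+\cdots<0.005$. Thus, for $k\geq4$,
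\[\pi^{k-1}|r_k|\leq\frac8{\pi^2}(1+1.4\ell^2)\Bigl(\frac1{1+\ell^2}+0.005\Bigr)\leq\frac8{\pi^2}\cdot1.212<1.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:conc}
For all $\ell$ we have $N_\ell'\leq1$ on $[0,\pi)$. If $\ell\leq1$, $0\leq x<y$ and $2x+y\leq\frac{21}8$, then $N_\ell'(x)>N_\ell'(y)$.
\end{lemma}
\begin{proof}
We drop the index $\ell$. The equation $r'=1+\nu r-\lambda(1-\lambda)r^2$ gives $G'\preceq1+\nu G+\lambda(1-\lambda)G^2$. Therefore
\[\frac1{N'}=1+\frac D{G'},\qquad D:=1+G+\lambda(1-\lambda)G^2-G'\succeq(1-\nu)G,\qquad D(0)=0 .\]
This proves the first assertion, and the second for $x=0$.

Let $x>0$. Then $0<D(x)/x\leq D(y)/y$, so it suffices to show that $G'(y)/y<G'(x)/x$. Put $s=x/\pi$ and $t=y/\pi$. The term $k=2$ of $G$ does not contribute to the difference, and $r_1=1$. So Lemma \ref{lem:coef} yields
\[\frac{G'(y)}y-\frac{G'(x)}x\leq\frac1\pi\sum_{k\geq1}k(t^{k-2}-s^{k-2})
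=\frac1\pi\Bigl(\frac1{t(1-t)^2}-\frac1{s(1-s)^2}\Bigr).\]
Now $t(1-t)^2-s(1-s)^2=(t-s)\bigl((1-s-t)^2-st\bigr)$. As $t\leq0.84-2s$, the last factor is at least
\[(0.16+s)^2-s(0.84-2s)=3s^2-0.52s+0.0256.\]
This quadratic has negative discriminant, so it is positive.
\end{proof}

\begin{theorem}\label{th:Cn}
For every $n\geq2$,
\[\C_n=n\min_{\ell\geq0}x_n(\ell),\]
with $x_n(\ell)$ given by \eqref{eq:xn}. In any Banach algebra, the BCH series of $X_1,\dots,X_n$ converges if $|X_1|+\dots+|X_n|\leq\C_n$, except possibly when all $|X_i|$ equal $\C_n/n$. In that case it can diverge.
\end{theorem}
\begin{proof}
By \eqref{eq:crit}, $\Gamma(x,\dots,x)=\infty$ exactly when $x\geq x_n(\ell)$ for some $\ell$. It therefore suffices to prove that $\Gamma(x_1,\dots,x_n)=\infty$ and $\sum x_i=\C_n$ force all $x_i$ to be equal. For $n=2$ this is in Theorem \ref{th:L}(a), so let $n\geq3$.

At least two $x_i$ are positive, so there is an $\ell$ as in \eqref{eq:crit}. Lemmas \ref{lem:C3} and \ref{lem:conc} give
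\[2\ell\coth\ell\leq\sum x_i\leq\tfrac{21}8<2\coth1=2.626\ldots,\]
whence $\ell<1$. Consider $\sum N_\ell(y_i)$ on the simplex $y_i\geq0$, $\sum y_i=\C_n$. At a point other than the barycentre, the smallest coordinate $x$ and the largest coordinate $y$ satisfy $x<y$ and $2x+y\leq\C_n$, because $n\geq3$. By Lemma \ref{lem:conc}, moving a little mass from $y$ to $x$ increases the sum. So the barycentre is the only maximum point.

If the $x_i$ were not all equal, we would thus have $nN_\ell(\C_n/n)>2\ell\coth\ell$. This means $n\,x_n(\ell)<\C_n$, which is impossible.
\end{proof}

\begin{theorem}\label{th:asy}
As $n\to\infty$,
\[\C_n=2+\frac2n-\frac1{6n^2}+O(n^{-3}).\]
\end{theorem}
\begin{proof}
For $n\geq3$, a minimizing $\ell$ satisfies $2+\frac23\nu^2\leq\C_n\leq n\,x_n(0)\leq\frac{2n}{n-1}$. So we may restrict to $\nu^2\leq3/(n-1)$. All estimates below are uniform in this range, for large $n$. By \eqref{eq:xn} and $G_\ell(x)\geq x$, the number $L=n\,x_n(\ell)$ is bounded. Expanding $F_\ell$ and using \eqref{eq:r}, we get
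\[N_\ell(x)=x-\tfrac{1-\nu}2x^2+\bigl(\tfrac13+O(\nu)\bigr)x^3+O(x^4).\]
Since $\nu/n^2\leq\nu^2/n+n^{-3}$ and $\nu^4=O(\nu^2/n)$, the equation $nN_\ell(L/n)=2\ell\coth\ell$ becomes
\[L-\frac{(1-\nu)L^2}{2n}+\frac{L^3}{3n^2}=2+\frac23\nu^2+O\Bigl(\frac{\nu^2}n+\frac1{n^3}\Bigr).\]
This first gives $L=2+\frac2n+O(\nu^2+n^{-2})$. Substituting back,
\[L=2+\frac2n-\frac1{6n^2}+\frac23\Bigl(\nu-\frac3{2n}\Bigr)^2+O\Bigl(\frac{\nu^2}n+\frac1{n^3}\Bigr).\]
The error is $O\bigl(\frac1n(\nu-\frac3{2n})^2+n^{-3}\bigr)$. Minimizing in $\nu$ proves the theorem.
\end{proof}

\subsection{Magnus integrands of finite dimensional range}
A gain of order $1/n$ does not depend on the integrand being piecewise constant. It is enough that its values span few dimensions; they need not generate a finite dimensional algebra.

\begin{theorem}\label{th:dim}
Let $\phi$ take its values in a $d$-dimensional subspace of a Banach algebra. If
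\[\int|\phi|\leq2+\frac1{18(d+1)},\]
then the Magnus expansion converges to the principal logarithm of the time-ordered exponential. For $d\geq2$, divergence is possible at cumulative norm $\C_d=2+\frac2d+O(d^{-2})$.
\end{theorem}
\begin{proof}
The last assertion follows from Theorems \ref{th:Cn} and \ref{th:asy}. For the first, we may assume $L=\int|\phi|\geq2$. Cut $\phi$ into three pieces of cumulative norm $a=L/3\in[\frac23,1]$. After parametrization by variation, each piece has the form $\psi=A(t)\dd t$ on $[0,a]$, with $|A(t)|\leq1$ and $A(t)$ in the subspace.

Let $f$ be a linear functional of norm $1$. The kernel $Q(s,t)=f(A(s)A(t))$ has rank at most $d$ and Hilbert--Schmidt norm at most $a$. The kernel $\sgn(t-s)$ has Hilbert--Schmidt norm $a$. Its eigenfunctions are $\e^{\pi\mathrm imt/a}$ with $m$ odd, and the eigenvalues have modulus $2a/(\pi|m|)$. So its singular values satisfy $\sigma_j\geq2a/(\pi j)$. Projecting onto the range of $Q$ and using the Cauchy--Schwarz inequality, we find
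\[\Bigl|\iint\sgn(t-s)Q(s,t)\dd s\dd t\Bigr|\leq a\Bigl(a^2-\sum_{j>d}\sigma_j^2\Bigr)^{1/2}\leq a^2\Bigl(1-\frac1{5(d+1)}\Bigr).\]
For $k=2$, the weight in \eqref{eq:mu} is $\frac{1-\nu}2\sgn(t_2-t_1)$ plus a function of modulus $\nu$ supported on half of the square. Hence
\[|\mu_2^{(\lambda)}(\psi)|\leq\frac{a^2}2-\delta,\qquad\delta=\frac{(1-\nu)a^2}{10(d+1)}.\]
As $\Theta_2^{(\lambda)}=\frac12$, Theorem \ref{th:L}(b) gives $\Theta^{(\lambda)}(\psi)\leq\Theta^{(\lambda)}(a)-\delta$.

The differential equation shows that $\Theta^{(\lambda)}(x)\preceq\Theta^{(1/2)}(x)=x/(1-\frac x2)$. So $F_\ell'\geq(1-\frac a2)^2$ on $[0,\Theta^{(\lambda)}(a)]$. Using $a(1-\frac a2)\geq\frac49$ and summing over the three pieces, we obtain
\[\sum_\psi F_\ell\bigl(\Theta^{(\lambda)}(\psi)\bigr)\leq L-(1-\nu)\eta,\qquad\eta=\frac8{135(d+1)}.\]
The right side is less than $2+\frac23\nu^2$, because
\[\tfrac23\nu^2+(1-\nu)\eta\geq\eta-\tfrac38\eta^2>\frac1{18(d+1)}.\]
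By \eqref{eq:add}, $\Theta^{(\lambda)}(\phi)<\infty$ for all $\lambda$, and Theorem \ref{th:L}(b) applies.
\end{proof}

\section{The conjugation approach for Lie norms}\label{sec:conj}

Let $\mathfrak g$ be a Banach--Lie algebra with $\|[X,Y]\|\leq\|X\|\,\|Y\|$. For a formal series $A=\sum_{k\geq1}A_kT^k$ over $\mathfrak g$, put $\|A\|_1=\sum\|A_k\|$. The series of finite norm form a Banach--Lie algebra $\mathfrak g_T$.

\subsection{The Baker--Campbell--Hausdorff series}
For $0<y\leq\theta<2\pi$ define
\begin{equation}\label{eq:Phi}
q(\theta)=\frac{1-\frac\theta2\cot\frac\theta2}{\theta\sin\frac\theta2},\qquad
\xi_y(\theta)=1+\sin\frac y2\int_y^\theta q(s)\dd s,\qquad
\Phi(y)=\int_y^{2\pi}\frac{\mathrm d\theta}{\xi_y(\theta)} .
\end{equation}
Appendix \ref{sec:num} shows that
\begin{equation}\label{eq:values}
\Phi(9/4)>2.26,\qquad\Phi(3)>1.71 .
\end{equation}

\begin{theorem}\label{th:dom}
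If $\|Y\|\leq y$ and $\|X\|<\Phi(y)$ for some $y\in(0,2\pi)$, then $\BCH(X,Y)$ and $\BCH(Y,X)$ converge.
\end{theorem}
\begin{proof}
As $\BCH(Y,X)=-\BCH(-X,-Y)$, it suffices to treat $\BCH(X,Y)$. Consider the formal Lie series
\[W(t)=\log\bigl(\e^{tTX/2}\,\e^{TY}\,\e^{tTX/2}\bigr),\qquad0\leq t\leq1 .\]
Since $\BCH(TX,TY)=\e^{T\ad X/2}\,W(1)$, we have to show that $\|W(1)\|_1<\infty$.

Write $\frac12(\beta(z)+\beta(-z))=\frac z2\coth\frac z2=1+z^2b(z)$. Schur's formulae for the derivative of the logarithm (see \cite[Appendix D]{L1}) give
\[W'=\tfrac12\bigl(\beta(\ad W)+\beta(-\ad W)\bigr)TX=TX+[W,k],\qquad k=b(\ad W)[W,TX].\]
We remove the commutator by conjugation. Let $U(t)$ be the formal solution of $U'=U\circ\ad k$, $U(0)=\mathrm{Id}$. It is a Lie algebra automorphism, because $\ad k$ is a derivation. Put
\[Z=UW,\qquad V=U(TX),\qquad H=[Z,V],\qquad K=Uk .\]
Then
\begin{equation}\label{eq:sys}
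Z'=V,\qquad V'=[K,V],\qquad H'=[Z,[K,V]],\qquad K=b(\ad Z)H,
\end{equation}
with $Z(0)=TY$, $V(0)=TX$ and $H(0)=T^2[Y,X]$. In the third equation the term $[Z',V]=[V,V]$ has vanished.

Taking absolute values of the coefficients of $b$ gives $\hat b(\theta)=(1-\frac\theta2\cot\frac\theta2)/\theta^2$, which converges for $\theta<2\pi$. Put $x=\|X\|$. The scalar counterpart of \eqref{eq:sys} is
\[\theta'=\xi,\qquad\xi'=\hat b(\theta)h\xi,\qquad h'=\theta\,\hat b(\theta)h\xi,\qquad(\theta,\xi,h)(0)=(y,x,xy).\]
Differentiation shows that it is solved by
\[\int_y^{\theta(t)}\frac{\mathrm ds}{\xi_y(s)}=xt,\qquad\xi=x\,\xi_y(\theta),\qquad h=x\sin\frac y2\cdot\frac\theta{\sin\frac\theta2}.\]
As $x<\Phi(y)$, this solution exists on $[0,1]$ and $\theta(1)<2\pi$.

By induction, the Picard iterates of \eqref{eq:sys}, started at the initial values, satisfy $\|Z\|_1\leq\theta$, $\|V\|_1\leq\xi$ and $\|H\|_1\leq h$. Every two iterations fix one more order in $T$, so the formal solution satisfies the same bounds. In particular $\|K\|_1\leq\hat b(\theta)h$. Finally, $(U^{-1})'=-U^{-1}\circ\ad K$, whence
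\[\|W(1)\|_1=\|U(1)^{-1}Z(1)\|_1\leq\theta(1)\exp\int_0^1\hat b(\theta)h\dd t<\infty.\qedhere\]
\end{proof}

\begin{note}
Majorizing a differential equation for the logarithm is the method of Varadarajan and M\'erigot, and the symmetric BCH series is classical; see \cite{CM}. Absorbing commutator terms into a conjugation is familiar from the Kashiwara--Vergne method \cite{KV}, and from its version for symmetric spaces by Rouvi\`ere \cite{Ro}. Here the gain comes from majorizing only after the conjugations, and from carrying $H$ as a separate unknown.
\end{note}

\begin{theorem}\label{th:C2Lie}
The BCH series converges if $\|X\|+\|Y\|\leq4.5$. Thus $\C_2^{\Lie}\geq4.5$.
\end{theorem}
\begin{proof}
We may assume $\|X\|\leq\|Y\|$. Apply Theorem \ref{th:dom} with $y=\max(\|Y\|,\frac94)$. It suffices to show that $y+\Phi(y)>\frac92$ on $[\frac94,\frac92]$. At $y=\frac94$ this follows from \eqref{eq:values}.

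From \eqref{eq:Phi} we get $\partial_y\xi_y=\frac12\cot\frac y2\cdot\xi_y-\frac1y$. By the Cauchy--Schwarz inequality,
\[1+\Phi'(y)=\int_y^{2\pi}\Bigl(\frac1{y\,\xi_y^2}-\frac{\cot\frac y2}{2\,\xi_y}\Bigr)\mathrm d\theta
\geq\frac{\Phi(y)}y\Bigl(\frac{\Phi(y)}{2\pi-y}-\frac y2\cot\frac y2\Bigr).\]
At a first point $y\in(\frac94,\frac92]$ with $y+\Phi(y)=\frac92$, the left side would be at most $0$, so
\begin{equation}\label{eq:bad}
0<\frac{4.5-y}{2\pi-y}\leq\frac y2\cot\frac y2 .
\end{equation}
This is impossible for $y\geq\pi$. At $y=\frac94$ the fraction exceeds $0.55$, while $\frac y2\cot\frac y2<0.54$. On $[\frac94,\pi]$ the derivative of the fraction exceeds $-\frac15$, while that of $\frac y2\cot\frac y2$ is at most $-\frac y6\leq-\frac38$. So \eqref{eq:bad} is impossible there too.
\end{proof}

\subsection{The Magnus expansion}

\begin{lemma}\label{lem:block}
We have $\sum_k\|\mu_k(\phi)\|\leq1.71$ if $\int\|\phi\|\leq1.2$, and $\sum_k\|\mu_k(\phi)\|\leq3$ if $\int\|\phi\|\leq1.7$.
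\end{lemma}
\begin{proof}
Write $i$ for $X_i$. Then $\mu_2=\frac12[1,2]$, $\mu_3=\frac16\bigl([1,[2,3]]+[[1,2],3]\bigr)$, and
\[\mu_4=\tfrac1{12}\bigl([[1,3],[2,4]]+[[1,[2,3]],4]+[[1,2],[3,4]]+[1,[[2,3],4]]\bigr);\]
see \cite[\S2]{L3}. So the estimate
\begin{equation}\label{eq:vt}
\|\mu_k(\phi)\|\leq\vartheta_k\Bigl(\int\|\phi\|\Bigr)^k
\end{equation}
holds for $k\leq4$ with $(\vartheta_1,\dots,\vartheta_4)=(1,\frac14,\frac1{18},\frac1{72})$.

Let $\hat\beta(\theta)=2+\frac\theta2-\frac\theta2\cot\frac\theta2=1+\frac\theta2+\frac{\theta^2}{12}+\frac{\theta^4}{720}+\cdots$ be the series $\beta$ with absolute values of the coefficients taken. For $k\geq5$ define $k\vartheta_k$ recursively as the coefficient of $t^{k-1}$ in
\[\hat\beta\Bigl(\sum_j\vartheta_jt^j\Bigr)=1+\tfrac12t+\tfrac5{24}t^2+\tfrac5{72}t^3+\tfrac{197}{8640}t^4+\cdots.\]
The formal Magnus series $\Omega(s)$ of $T\phi$ up to time $s$ satisfies Magnus' equation $\Omega(s)=\int_{t<s}\beta(-\ad\Omega(t))\,T\phi(t)$. Hence \eqref{eq:vt} holds for all $k$, by induction.

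Let $S(t)=\sum_{k\leq m}\vartheta_kt^k$ with $m\geq5$. The coefficients of $6S-t\hat\beta(S)$ are nonpositive from degree $6$ on. So, as long as $S(t)<2\pi$,
\[6S(t)\leq t\,\hat\beta(S(t))+5t+t^2+\frac{t^3}8+\frac{t^4}{72}+\frac{t^5}{200}.\]
We have $\hat\beta(1.71)<2.112$ and $\hat\beta(3)<3.394$. If $S(t)=1.71$ for some $t\in[0,1.2]$, the inequality would give $10.26\leq10.24$. If $S(t)=3$ for some $t\in[0,1.7]$, it would give $18\leq17.97$. Since $S(0)=0$, we conclude that $S(1.2)<1.71$ and $S(1.7)<3$. Now let $m\to\infty$.
\end{proof}

\begin{theorem}\label{th:MagLie}
The Magnus expansion converges if $\int\|\phi\|\leq2.9$. Thus $\C_\infty^{\Lie}\geq2.9$.
\end{theorem}
\begin{proof}
Write $\phi=\phi_1\boldsymbol.\phi_2$, with cumulative norms at most $1.2$ and $1.7$. Put $\Omega_i=\sum_k\mu_k(\phi_i)T^k$. By Lemma \ref{lem:block} and \eqref{eq:values}, $\|\Omega_2\|_1\leq3$ and $\|\Omega_1\|_1<\Phi(3)$. By Theorem \ref{th:dom}, $\BCH(\Omega_1,\Omega_2)$ converges in $\mathfrak g_T$. Only finitely many of its terms contribute to each power of $T$. By the multiplicativity of the formal time-ordered exponential, its sum is $\sum_k\mu_k(\phi)T^k$. This series therefore has finite norm.
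\end{proof}

\begin{remark}
By \cite[\S4.3]{L1}, the resolvent of the time-ordered exponential of $\ad\phi$ may fail to exist at algebra norm $\sqrt2$, that is, at Lie norm $2\sqrt2=2.828\ldots$. Theorem \ref{th:MagLie} passes this threshold, so it cannot be obtained by bounding those resolvents.
\end{remark}

\section{Divergence below cumulative Lie norm $4$}\label{sec:div}

The idea is that a long commutator can reach its largest conceivable size only if nearby times often stand next to each other in it. In the Magnus terms such adjacencies are rarer. A small penalty on them therefore shrinks the commutators more than it shrinks the Magnus terms.

\subsection{A weighted sign kernel}
Put $\varepsilon=2^{-600}$ and $\rho=1-\varepsilon/11$. Let $n$ be a multiple of $12$. Divide the \emph{labels} $1,\dots,n$ into $12$ consecutive blocks of equal size, called \emph{colours}. Put $w_{aa}=0$. For $a\neq b$, put $w_{ab}=1-\varepsilon$ if $a$ and $b$ have the same colour, and $w_{ab}=1$ otherwise. Consider the real associative algebra with basis $e_{ab}$ and product
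\[e_{ab}\,e_{cd}=\omega_{bc}\,e_{ad},\qquad\omega_{bc}=\sgn(c-b)\,w_{bc}.\]
The $\ell^1$ norm $|\cdot|$ of the coefficients is submultiplicative. As $\omega$ is antisymmetric, the span $\mathfrak s$ of the elements $E_{ab}=\frac12(e_{ab}+e_{ba})$ is closed under commutators.

\begin{lemma}\label{lem:tree}
Let $M$ be a Lie monomial of length $m$, where $140\leq m\leq278$, evaluated at elements of $\mathfrak s$ of norm at most $1$. Then $|M|\leq(2\rho)^{m-1}$.
\end{lemma}
\begin{proof}
By multilinearity and convexity, we may assume that each of the $m$ arguments is some $E_{ab}$. View $M$ as a rooted binary tree whose leaves carry two labels each. A \emph{reading} is a choice of an order of the two children at every inner vertex, and of the two labels at every leaf. There are $2^{2m-1}$ readings. Each lists the labels as $c_1,\dots,c_{2m}$. The $m-1$ pairs $(c_{2i},c_{2i+1})$ are its \emph{junctions}; there is one for each inner vertex. With $\mathbb E$ denoting the average over readings,
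\begin{equation}\label{eq:read}
2^{1-m}M=\mathbb E\Bigl[\pm\prod_{i=1}^{m-1}\omega_{c_{2i}c_{2i+1}}\;e_{c_1c_{2m}}\Bigr].
\end{equation}
The sign is the parity of the number of inner vertices read against their order in $M$. Let $M_0$ be the right side of \eqref{eq:read} with $\varepsilon$ replaced by $0$. We will show that $2^{1-m}|M|\leq1-m\varepsilon/11$, which is at most $\rho^{m-1}$.

\emph{Case 1: $|M_0|<1$.} The coefficients of $M_0$ are integer multiples of $2^{1-2m}$. Hence
\[2^{1-m}|M|\leq1-2^{1-2m}+m\varepsilon\leq1-m\varepsilon .\]

\emph{Case 2: $|M_0|=1$.} Now no term of $M_0$ vanishes, and readings with the same $(c_1,c_{2m})$ contribute with the same sign. Any two labels at different leaves form a junction in some reading, so different leaves have no label in common. Identify each vertex with the set of labels below it. Give the set $\Lambda$ of all occurring labels its natural cyclic order.

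We claim that every vertex $A$ of depth at least $2$ is a cyclic interval of $\Lambda$. We may assume that $A$ has more than one element. Write $A=A_1\,\dot\cup\,A_2$ according to its two children, or its two labels if it is a leaf. Let $B$ be the sibling of $A$. Take $a_1\in A_1$, $a_2\in A_2$, $b\in B$, and $c$ in the nonempty set $\Lambda\setminus(A\cup B)$. There is a reading of the form
\[\dots,c,\ \underbrace{a_1,\dots,a_2}_{A},\ b,\dots\]
Indeed, at the lowest common ancestor of $c$ and $A$, read the branch of $c$ first and end it with $c$. Begin the other branch with $A$, which is then followed by $B$.

Reverse all choices at and below $A$. This keeps $c_1$ and $c_{2m}$. Inside $A$ it changes equally many bracket signs and junction signs. Therefore
\[\sgn(a_1-c)\sgn(b-a_2)=\sgn(a_2-c)\sgn(b-a_1).\]
In other words, $b$ lies between $a_1$ and $a_2$ if and only if $c$ does. As $b$ and $c$ were arbitrary, all of $\Lambda\setminus A$ lies on one of the two arcs bounded by $a_1$ and $a_2$. So $a_1$ and $a_2$ lie in the same cyclic gap of $\Lambda\setminus A$. This holds for all $a_1\in A_1$ and $a_2\in A_2$, which proves the claim.

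The vertices of depth $2$, together with any leaves of depth $1$, divide the leaves among at most four subtrees. By the claim, the leaves of each subtree are linearly ordered by the positions of their labels, and every vertex of the subtree is an interval. Call two leaves \emph{neighbours} if they are consecutive in one of these orders. There are at least $m-4$ pairs of neighbours. An edge of the tree lies on the connecting paths of at most two such pairs, one at each end of the interval below it. So these paths have total length less than $4m$.

The labels of a pair of neighbours form an interval of $\Lambda$. Around $\Lambda$ the colour changes at most $12$ times, and each change falls inside at most two of these intervals. So the number $p$ of pairs whose labels all have one colour satisfies $p\geq m-28\geq\frac45m$.

Two leaves at distance $d$ in the tree meet at a junction with probability $2^{2-d}$. Let $J$ count the junctions whose two labels have the same colour. By convexity,
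\[\mathbb EJ\geq p\cdot2^{2-4m/p}\geq\frac m{10}.\]
Now \eqref{eq:read} gives
\[2^{1-m}|M|\leq\mathbb E(1-\varepsilon)^J\leq1-\frac{m\varepsilon}{10}+\frac{m^2\varepsilon^2}2\leq1-\frac{m\varepsilon}{11}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:norm}
There is a norm on $\mathfrak s$ with $\|[X,Y]\|\leq\|X\|\,\|Y\|$ and $\|X\|\leq2\rho\,|X|$.
\end{lemma}
\begin{proof}
We first show that $|M|\leq\rho^{-140}(2\rho)^{k-1}$ for every Lie monomial $M$ of length $k$ in elements of norm at most $1$. For $k<140$ this follows from $|M|\leq2^{k-1}$. Otherwise take a minimal subtree with at least $140$ leaves. It has $m\leq278$ leaves. By Lemma \ref{lem:tree} we may replace it by a single argument of norm at most $(2\rho)^{m-1}$. This shortens the monomial by $m-1$, and induction applies.

Let $\mathcal K$ be the closed absolutely convex hull of all the elements $(2\rho)^{-k}M$, $k\geq1$. It is bounded, it contains every $X\in\mathfrak s$ with $|X|\leq1/(2\rho)$, and $[\mathcal K,\mathcal K]\subset\mathcal K$. Take the norm with unit ball $\mathcal K$.
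\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{th:less4}
There are a finite dimensional Banach--Lie algebra and elements $X_1,\dots,X_n$ in it with $\|X_1\|+\dots+\|X_n\|<4$ whose BCH series diverges. Thus $\C_\infty^{\Lie}<4$.
\end{theorem}
\begin{proof}
Every row of $(w_{ab})$ has the sum $R=n-1-\varepsilon(\frac n{12}-1)$. As $n\to\infty$, $R/n\to1-\frac\varepsilon{12}>\rho$. Fix $n$ with $R>\rho n$, and put $X_a=\frac2R\,e_{aa}\in\mathfrak s$. For the norm of Lemma \ref{lem:norm},
\[\sum_a\|X_a\|\leq\frac{4\rho n}R<4 .\]
Since $X_a^2=0$, formula \eqref{eq:mu} shows that the BCH term of degree $k$ is
\[\sum_{\mathbf a}\Bigl(\int_0^1\lambda^{\asc\mathbf a}(\lambda-1)^{\des\mathbf a}\dd\lambda\Bigr)X_{a_1}\cdots X_{a_k},\]
summed over the sequences with $a_i\neq a_{i+1}$ for all $i$. Here
\[X_{a_1}\cdots X_{a_k}=(2/R)^k(-1)^{\des\mathbf a}\,w_{a_1a_2}\cdots w_{a_{k-1}a_k}\,e_{a_1a_k}.\]
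The signs cancel, so all coefficients of the term are nonnegative. Their sum is at least
\[\Bigl(\frac2R\Bigr)^knR^{k-1}\int_0^1\min(\lambda,1-\lambda)^{k-1}\dd\lambda=\frac{2n}{Rk}.\]
Thus the series diverges for $|\cdot|$, and hence for the equivalent norm $\|\cdot\|$.
\end{proof}

\begin{note}
For $\varepsilon=0$, the $X_a$ are essentially the sign matrices used by Lakos \cite[\S1.2]{LE} to obtain divergence at algebra norm $2n/(n-1)$. The weights and Lemma \ref{lem:tree} are what we add. The passage from bounded monomials to a norm in Lemma \ref{lem:norm} is a Lie analogue of the construction of Rota, Strang \cite{RS}.
\end{note}

\appendix
\section{Two values of $\Phi$}\label{sec:num}

We prove \eqref{eq:values}. The function $q(\theta)=\hat b(\theta)\cdot\theta/\sin\frac\theta2$ has nonnegative Taylor coefficients. So $q$ and $\xi_y$ are convex. Let $\theta_j=(9+j)/4$, and let $q_j\geq q(\theta_j)$ be the values in the table below, which are rounded up. Put $S_0=0$ and $S_{j+1}=S_j+(q_j+q_{j+1})/8$.

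Take $y=\theta_i$ and $\sigma\geq\sin\frac y2$. The trapezoidal rule overestimates the integral of a convex function, so $\xi_y(\theta_j)\leq1+\sigma(S_j-S_i)$ for $j\geq i$. On each interval $[\theta_j,\theta_{j+1}]$, the mean of $1/\xi_y$ is at least the reciprocal of the mean of $\xi_y$. Applying the trapezoidal rule once more, we get
\[\Phi(\theta_i)\geq\frac14\sum_{j=i}^{14}\Bigl(1+\sigma\Bigl(\frac{S_j+S_{j+1}}2-S_i\Bigr)\Bigr)^{-1}.\]
The last two columns list these summands, rounded down.
\[
\begin{array}{c|c|l|c|c}
\theta_j&q_j&\quad S_j&y=9/4,\ \sigma=0.9023&y=3,\ \sigma=0.9975\\\hline
2.25&0.228&0&0.973&\\
2.50&0.247&0.059375&0.923&\\
2.75&0.270&0.124&0.874&\\
3.00&0.299&0.195125&0.825&0.961\\
3.25&0.336&0.2745&0.776&0.889\\
3.50&0.383&0.364375&0.727&0.819\\
3.75&0.445&0.467875&0.677&0.750\\
4.00&0.527&0.589375&0.625&0.682\\
4.25&0.641&0.735375&0.573&0.613\\
4.50&0.805&0.916125&0.517&0.544\\
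4.75&1.052&1.14825&0.459&0.474\\
5.00&1.453&1.461375&0.396&0.401\\
5.25&2.168&1.914&0.327&0.324\\
5.50&3.650&2.64125&0.248&0.241\\
5.75&7.610&4.04875&0.152&0.144\\
6.00&26.04&8.255&&\\\hline
\text{sum}&&&9.072&6.842
\end{array}
\]
Hence $\Phi(9/4)\geq2.268$ and $\Phi(3)\geq1.7105$.

\end{document}
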